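\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trank}{trank}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Typical ranks for $3$-tensors and real zeros of bilinear maps}
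\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $m,n\geq2$ and $p=(m-1)(n-1)+1$.
We show that $\R^{m\times n\times p}$ always has the two typical ranks $p$ and $p+1$.
This settles the case left open by the characterization of Sumi, Miyazaki and Sakata.
The proof constructs a square bilinear system with at most one real solution, and it answers a question of Ranestad, Seigal and Wang for all Segre--Veronese varieties.
Further, we treat formats with fewer than $p$ slices.
We show that $\R^{3\times n\times(2n-2)}$ has typical ranks $2n-1$ and $2n$ for every $n\geq3$.
In contrast, for all but finitely many pairs $m,n\geq5$, the only typical rank of $\R^{m\times n\times(p-1-k)}$ is $p$ whenever $0\leq k<(p-1)/(m+n-1)$.
\end{abstract}

\section{Introduction}

The rank of a real tensor is the least number of real decomposable tensors whose sum it is.
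We call $r$ a typical rank of $\R^{m\times n\times p}$ if all tensors in some nonempty Euclidean open set have rank $r$, and we write $\trank(m,n,p)$ for the set of typical ranks.
A bilinear map $F$ is nonsingular if $F(x,y)\neq0$ for all nonzero $x$ and $y$.
The least $u$ admitting a nonsingular bilinear map $\R^m\times\R^n\to\R^u$ is denoted by $m\#n$.

Let $m\leq n$.
The typical ranks were found by ten Berge and Kiers \cite{tBK} for $m=2$, and by ten Berge \cite{tB} for $p>(m-1)n$.
For $m\geq3$ and $(m-1)(n-1)+2\leq p\leq mn$, Sumi, Miyazaki and Sakata \cite{SMS17} proved that $\trank(m,n,p)$ is $\{p,p+1\}$ if $m\#n\leq mn-p$, and is $\{p\}$ otherwise.
Breiding, Eggleston and Rosana \cite{BER} gave a geometric proof.

Suppose that $p=(m-1)(n-1)+1$.
Friedland \cite{Fr} found plural typical ranks for $m=n$.
This was extended in \cite{SMS17} to the case where $m-1$ and $n-1$ are not bit-disjoint, that is, where their binary expansions have a $1$ in a common place.
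The sequel \cite{SMS21} added $m=3,4$ and finitely many further pairs $(m,n)$.
We remove all conditions.

\begin{thm}\label{thm:A}
Let $m,n\geq2$ and $p=(m-1)(n-1)+1$. Then $\trank(m,n,p)=\{p,p+1\}$.
\end{thm}

By \cite{BER}, this amounts to finding a transversal section of the Segre variety, by a real linear space of complementary dimension, with fewer than $p$ real points.
The sections used in \cite{SMS21} have exponentially many real points in general.
We determine the minimum.

\begin{thm}\label{thm:B}
Let $X$ be the Segre--Veronese embedding of $\PP^{a_1}\times\cdots\times\PP^{a_s}$ of multidegree $(d_1,\ldots,d_s)$, where $a_i,d_i\geq1$.
There is a real linear space of complementary dimension which meets $X$ transversally, in no real point if $\deg X$ is even and in exactly one real point if $\deg X$ is odd.
\end{thm}

Ranestad, Seigal and Wang proved this when some $d_i$ is even or two of the $a_i$ are odd, and asked for the minimum in the remaining cases \cite[Theorem 1.10 and Question 1.11]{RSW}.
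For two factors, multidegree $(1,1)$ and even degree, it follows from a theorem of Lam \cite{Lam}; see \cite[Proposition 2.4]{SMS17}.

Consider next the case $p\leq(m-1)(n-1)$, where little is known about the exact typical ranks.
Buczy\'nski and Micha{\l}ek \cite{BM} recently determined the leading term of the maximal rank when the three sizes grow proportionally, but their estimate does not distinguish consecutive ranks.
The results on this case at the end of \cite{SMS17} assume that $\R^{m\times n\times((m-1)(n-1)+1)}$ has a unique typical rank, which never happens by Theorem~\ref{thm:A}.
We show that the answer depends on $m$.

\begin{thm}\label{thm:C}
For every $n\geq3$, $\trank(3,n,2n-2)=\{2n-1,2n\}$.
\end{thm}

In particular $6$ is a typical rank of $\R^{3\times3\times4}$, although this format is listed in \cite[Section 2]{BER} as having only the typical rank $5$.
Example~\ref{ex:334} gives a short direct proof.

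\begin{thm}\label{thm:D}
Let $3\leq m\leq n$, $n\geq10^{10}$, $0\leq k<(m-1)(n-1)$ and $m+k\geq5$.
Put $p=(m-1)(n-1)-k$.
Then no typical rank of $\R^{m\times n\times p}$ exceeds $(m-1)(n-1)+1$.
If moreover $k<\frac{(m-1)(n-1)}{m+n-1}$, then
\[
\trank(m,n,p)=\{(m-1)(n-1)+1\}.
\]
\end{thm}

Thus for $3\leq m\leq n$ and $n\geq10^{10}$, the range in which the typical ranks are determined by $m$, $n$, $p$ and $m\#n$ is extended from $p\geq(m-1)(n-1)+2$ to
\[
p>(m-1)(n-1)-\frac{(m-1)(n-1)}{m+n-1},
\]
except for the two formats $3\times n\times(2n-3)$ and $4\times n\times(3n-3)$.
We do not decide these two.
The constant $10^{10}$ is not optimized, and for smaller $n$ our method settles only some of the formats in Theorem~\ref{thm:D}.

Sections~\ref{sec:zeros}--\ref{sec:three} contain the ingredients of the proofs.
In Section~\ref{sec:zeros} we fix notation and translate ranks into numbers of zeros.
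In Section~\ref{sec:one} we construct bilinear maps with at most one zero.
In Section~\ref{sec:K} we find matrices of large corank in real linear spaces of matrices, and in Section~\ref{sec:many} we use them, together with an interpolation argument, to produce many zeros.
Section~\ref{sec:three} deals with $m=3$.
Finally, in Section~\ref{sec:proofs} we prove the four theorems and extend Theorem~\ref{thm:A} to tensors of any order.

\section{Ranks and zeros of bilinear maps}\label{sec:zeros}

We begin with notation and known facts.

\begin{notation}
\begin{enumerate}
\item We put $a=m-1$, $b=n-1$ and $p_0=ab+1$.
\item A bilinear map $F\colon\R^m\times\R^n\to\R^u$ is also regarded as a linear map on $\R^m\otimes\R^n$, with kernel $\ker F$.
For a subspace $H\subset\R^u$, we denote by $F/H$ the induced map to $\R^u/H$.
\item For a subspace $L\subset\R^m\otimes\R^n$, $\rank L$ is the least number of real matrices of rank one whose span contains $L$.
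\item A \emph{zero} of $G\colon\R^m\times\R^n\to\R^{a+b}$ is a point $([x],[y])\in\RP^a\times\RP^b$ with $G(x,y)=0$.
It is \emph{simple} if $G(x',y)+G(x,y')=0$ implies $x'\in\R x$ and $y'\in\R y$, that is, if the Jacobian in affine charts is invertible.
\end{enumerate}
\end{notation}

Simple zeros persist under small perturbations.
If all zeros of $G$ are simple, then by compactness all nearby maps have the same number of zeros.

The rank of a tensor is the rank of the span of its slices \cite[Theorem 2.4]{Fr}.
Taking the span of independent slices, and taking the kernel of a surjective map, are continuous open surjections onto a Grassmannian.
Hence for $p<mn$, the elements of $\trank(m,n,p)$ are the values taken by $\rank\ker F$ on nonempty open sets of maps $F\colon\R^m\times\R^n\to\R^{mn-p}$.
Since rank is semi-algebraic, every nonempty open set has a nonempty open subset on which it is constant.
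An upper bound for the rank on a dense set is an upper bound for all typical ranks.

\begin{thm}\label{thm:known}
\begin{enumerate}
\item {\rm(\cite[Theorem 8.1]{SMS17}, \cite[Theorem 1.2]{BER})} We have
$p_0\in\trank(m,n,p_0)\subset\{p_0,p_0+1\}$.
\item {\rm(General position theorem, \cite[p.~109]{ACGH}, see \cite[Proposition 3.2]{BER})}
Let $X\subset\PP^{N}$ be an irreducible nondegenerate complex variety of positive dimension and of codimension $c$.
For a general $c$-plane $\Lambda$, any $c+1$ points of $X\cap\Lambda$ span $\Lambda$.
\end{enumerate}
\end{thm}

\begin{lemma}\label{lem:strip}
Let $0\leq k<ab$ and $p=ab-k$.
Every typical rank of $\R^{m\times n\times p}$ is at most $p_0+1$, and the largest one does not increase with $k$.
If $k<ab/(a+b+1)$, then the smallest one is $p_0$.
\end{lemma}

\begin{proof}
Deleting slices is an open continuous surjection which does not raise the rank.
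With Theorem~\ref{thm:known}(1), this gives the first assertion and shows that some typical rank is at most $p_0$.
The tensors of rank at most $ab$ form a set of dimension at most $ab(a+b+p)$.
This is less than $mnp$ exactly when $k(a+b+1)<ab$.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $0\leq k<ab$.
Suppose that for each $F$ in a dense set of bilinear maps $\R^m\times\R^n\to\R^{a+b+k+1}$, there is a subspace $H$ of dimension $k+1$ such that $F/H$ is a limit of maps with at least $p_0$ simple zeros.
Then every typical rank of $\R^{m\times n\times(ab-k)}$ is at most $p_0$.
\end{lemma}

\begin{proof}
Choose coordinates so that $F=(G,G_1)$ with $G=F/H$.
Approximate $F$ by a surjective map $F'=(G',G_1')$ such that $G'$ has at least $p_0$ simple zeros.
These conditions are open, so we may assume that Theorem~\ref{thm:known}(2) applies to the Segre variety and $\ker G'$.
Then $\ker G'$ is spanned by $p_0$ real matrices of rank one, and it contains $\ker F'$.
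\end{proof}

\section{Bilinear maps with at most one zero}\label{sec:one}

In this section $a,b\geq0$, and $P_a$ denotes the space of real polynomials in $t$ of degree at most $a$.
We use a doubling process in the spirit of the constructions of nonsingular maps by Milgram \cite{Mi} and Lam \cite{Lam}.
The induction keeps track of the following set, which controls more than the zeros.

\begin{definition}
Let $B$ be a bilinear map on $P_a\times P_b$.
A nonzero $\rho\in\R(t)$ is a \emph{ratio} of $B$ if there are finitely many $f_i\in P_a$ and $g_i\in P_b$, not all zero, with $f_i=\rho g_i$ and $\sum_iB(f_i,g_i)=0$.
\end{definition}

If $B(f,g)=0$ with $f,g\neq0$, then $f/g$ is a ratio.

\begin{lemma}\label{lem:odd}
If $a$ and $b$ are odd, there is a bilinear map $P_a\times P_b\to\R^{a+b}$ without ratios.
\end{lemma}

\begin{proof}
Put $B(f,g)=\bigl(bf'g-afg',\ \int_0^1fg\,dt\bigr)$.
The coefficient of $t^{a+b-1}$ in the first component vanishes, so $B$ takes values in $P_{a+b-2}\times\R\cong\R^{a+b}$.
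Let $\rho$ be a ratio and $\sigma=\sum g_i^2$.
The first component gives $b\rho'\sigma+\frac{b-a}2\rho\sigma'=0$.
Hence the rational function $\rho^b\sigma^{(b-a)/2}$ is a nonzero constant.
As $b$ is odd, $\rho$ has constant sign outside a finite set.
Then $\sum\int_0^1f_ig_i\,dt=\int_0^1\rho\sigma\,dt\neq0$, a contradiction.
\end{proof}

Suppose that $a$ or $b$ is even, and put $a'=\lfloor a/2\rfloor$, $b'=\lfloor b/2\rfloor$.
Write every polynomial as $f=f_0(t^2)+tf_1(t^2)$.
For $B\colon P_{a'}\times P_{b'}\to\R^{a'+b'}$, define a map on $P_a\times P_b$ by
\[
\tilde B(f,g)=\bigl(f_0g_1-f_1g_0,\ B(f_0,g_0)+B(f_1,g_1)\bigr).
\]
The first component has degree at most $a'+b'-1$ if $a$ and $b$ are both even, and at most $a'+b'$ otherwise.
In either case it has $a+b-a'-b'$ coefficients, so $\tilde B$ takes values in $\R^{a+b}$.

\begin{lemma}\label{lem:double}
\begin{enumerate}
\item Every ratio of $\tilde B$ has the form $\rho_1(t^2)$ for a ratio $\rho_1$ of $B$.
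\item Let $(f,g)$ be a simple zero of $B$, with $f$ and $g$ coprime of degrees exactly $a'$ and $b'$.
Then $(f(t^2),g(t^2))$ is a simple zero of $\tilde B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Let $\rho$ be a ratio, given by $f_i$ and $g_i$.
Since $f(-t)g(t)-f(t)g(-t)=2t\,(f_0g_1-f_1g_0)(t^2)$, the first component gives
\[
(\rho(-t)-\rho(t))\sum_ig_i(t)g_i(-t)=0.
\]
On the imaginary axis the sum equals $\sum|g_i(t)|^2$, so it is a nonzero polynomial.
Thus $\rho=\rho_1(t^2)$, and therefore $(f_i)_e=\rho_1(g_i)_e$ for $e=0,1$.
The second component now says that $\rho_1$ is a ratio of $B$.

(2): The pair is clearly a zero.
Suppose that $\tilde B(u,g(t^2))+\tilde B(f(t^2),v)=0$, that is,
\[
fv_1=u_1g,\qquad B(u_0,g)+B(f,v_0)=0.
\]
Then $f$ divides $u_1$ and $g$ divides $v_1$.
If $a$ is even then $\deg u_1<a'$, and if $b$ is even then $\deg v_1<b'$.
Hence $u_1=v_1=0$.
The second equation gives $u_0\in\R f$ and $v_0\in\R g$.
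\end{proof}

\begin{thm}\label{thm:one}
For all $a,b\geq0$ there is a bilinear map $\R^{a+1}\times\R^{b+1}\to\R^{a+b}$ which has no zero if $a$ and $b$ are not bit-disjoint, and has exactly one zero, a simple one, if they are.
\end{thm}

\begin{proof}
If $a$ and $b$ are not bit-disjoint, then repeated halving leads to a pair of odd numbers.
Lemmas~\ref{lem:odd} and \ref{lem:double}(1) give a map without ratios, hence without zeros.

For bit-disjoint $a$ and $b$ we prove the following by induction on $a+b$:
there is a map $B\colon P_a\times P_b\to\R^{a+b}$ with a simple zero $(f,g)$ such that $f$ and $g$ are coprime of degrees exactly $a$ and $b$, and every ratio of $B$ is a constant multiple of $f/g$.
By coprimality and degrees, $(f,g)$ is then the only zero.

For $a=b=0$ take $B=0$ and $f=g=1$.
Otherwise apply Lemma~\ref{lem:double} to the map for $(a',b')$.
We get $\tilde B$ and a coprime pair $(\tilde f,\tilde g)$ with all the required properties, except that one of the two degrees may be too small by one.
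Choose $\theta\in\R$ with $\tilde f(\theta)\tilde g(\theta)\neq0$, and transport $\tilde B$ by the automorphisms
\[
f\mapsto t^af(\theta+1/t)\ \text{ of }P_a,\qquad g\mapsto t^bg(\theta+1/t)\ \text{ of }P_b.
\]
Ratios are transformed by $\rho\mapsto t^{a-b}\rho(\theta+1/t)$.
The images of $\tilde f$ and $\tilde g$ have degrees exactly $a$ and $b$.
They have no common nonzero root because $\tilde f$ and $\tilde g$ are coprime.
They do not both vanish at $0$ because $\deg\tilde f=a$ or $\deg\tilde g=b$.
\end{proof}

\section{Linear spaces of real matrices}\label{sec:K}

The next proposition uses the $K$-theory of $\RP^b$, a method that goes back to Adams \cite{Ad} and Atiyah \cite{At62}.
For related results on small coranks see \cite{Ca,FFL}.

\begin{prop}\label{prop:corank}
Let $1\leq J\leq a$ and $b\geq2J^2\log_2(2a)$.
For every linear map $y\mapsto A_y$ from $\R^{b+1}$ to the real $a\times a$ matrices, there is $y\neq0$ with $\dim\ker A_y\geq J$.
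\end{prop}

\begin{proof}
Let $\xi$ be the complexified tautological line bundle on $\RP^b$.
By \cite[Theorem 7.3]{Ad},
$K(\RP^b)=\Z[\xi]/(\xi^2-1,\,2^{\lfloor b/2\rfloor}(\xi-1))$.
So $\xi\mapsto-1$ defines a ring homomorphism to $\Z/q$, where $q=2^{\lfloor b/2\rfloor+1}$.
Let $\mathrm{Fl}$ be the manifold of complete flags in $\C^a$, with tautological bundles $V_i$, and put $\eta_i=[V_i/V_{i-1}]-1$.
By the flag bundle theorem \cite[Section 2.7]{At67},
\[
K(\RP^b\times\mathrm{Fl})=K(\RP^b)[\eta_1,\ldots,\eta_a]/(e_1,\ldots,e_a),
\]
where $e_i$ is the $i$-th elementary symmetric polynomial in the $\eta$'s.

Assume that the assertion fails.
Then restricting $A_y$ to $V_J$ gives a nowhere vanishing section of $\Hom(\xi\otimes V_J,\C^a)$.
Its Koszul complex is exact, so $\prod_{i\leq J}(1-\xi(1+\eta_i))^a=0$.
Hence
\begin{equation}\label{eq:euler}
\prod_{i\leq J}(2+\eta_i)^a=0\quad\text{in }(\Z/q)[\eta_1,\ldots,\eta_a]/(e_1,\ldots,e_a).
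\end{equation}
For $f\in\Z[\eta_1,\ldots,\eta_a]$, let $\partial f\in\Z$ be the constant term of the antisymmetrization of $f$ divided by $\prod_{i<j}(\eta_i-\eta_j)$.
Then $\partial$ vanishes on the ideal $(e_1,\ldots,e_a)$.
Moreover $\partial\prod_if_i(\eta_i)$ is the determinant whose $(i,j)$ entry is the coefficient of $\eta^{a-j}$ in $f_i$.
Multiply \eqref{eq:euler} by $\prod_{i\leq J}\eta_i^{J-i}\prod_{i>J}\eta_i^{a-i}$ and apply $\partial$.
We find that $q$ divides
\[
\det\left(2^{J+j-i}\binom a{J+j-i}\right)_{1\leq i,j\leq J}=2^{J^2}\Delta,
\qquad \Delta=\det\left(\binom a{J+j-i}\right)_{1\leq i,j\leq J}.
\]
By the dual Jacobi--Trudi formula, $\Delta$ counts the semistandard tableaux of square shape $J\times J$ with entries at most $a$.
Thus $1\leq\Delta\leq a^{J^2}$, and $0<2^{J^2}\Delta\leq2^{b/2}<q$.
This is a contradiction.
\end{proof}

\section{Bilinear maps with many zeros}\label{sec:many}

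We give two ways to satisfy the hypothesis of Lemma~\ref{lem:criterion}.
The first works when $a$ is large, and the second when $a$ is small compared with $b$.

\begin{prop}\label{prop:square}
Let $j\geq1$ and $J=j(j+3)/2$, and suppose that $J\leq a$ and $b\geq2J^2\log_2(2a)$.
For every nonsingular $F\colon\R^m\times\R^n\to\R^{a+b+1}$ there is a line $H$ such that $F/H$ is a limit of maps with at least $2^j$ simple zeros.
\end{prop}

\begin{proof}
Write $\R^m=\R x_0\oplus X$.
The space $U=\R^{a+b+1}/F(x_0,\R^n)$ has dimension $a$.
By Proposition~\ref{prop:corank} there is $y_0\neq0$ such that $F(\cdot,y_0)\colon X\to U$ has corank at least $J$.
Write $\R^n=\R y_0\oplus Y$, and put $H=\R F(x_0,y_0)$ and $G=F/H$.
For $z=(\xi,\eta)\in X\times Y$ we have
\[
G(x_0+\xi,y_0+\eta)=\Lambda z+Q(z),\qquad \Lambda z=G(\xi,y_0)+G(x_0,\eta),\quad Q(z)=G(\xi,\eta).
\]
In this chart, bilinear perturbations of $G$ are the sums of a constant, a linear map in $z$ and a bilinear map in $(\xi,\eta)$.
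The cokernel of $\Lambda$ is that of $F(\cdot,y_0)\colon X\to U$, so $\Lambda$ has corank at least $J$.
Since $F$ is nonsingular, $\ker\Lambda$ meets $X$ and $Y$ trivially.

Choose $K\subset\ker\Lambda$ of dimension $j$ and a complement $K'$ in $X\times Y$, and write $z=(w,v)\in K\oplus K'$.
The span of $Q(K)$ has dimension at most $\binom{j+1}2=J-j$.
So we can split the target as $\R^j\times\R^{a+b-j}$ in such a way that $\Lambda=(0,\Lambda_2)$, $Q=(Q_1,Q_2)$ and $Q_1|_K=0$.
After an arbitrarily small change of $\Lambda_2$ on $K'$, we may assume that $\Lambda_2|_{K'}$ is invertible.
As $K$ projects injectively to both $X$ and $Y$, there are bilinear forms $\beta_i(\xi,\eta)$ whose restrictions to $K$ are the squares $w_i^2$ of the coordinates.

Fix a small $\delta>0$ and add $\delta(\beta_i-\eps^2)$ to the $i$-th component for $1\leq i\leq j$.
Substitute $w=\eps W$ and $v=\eps^2V$, and divide by $\eps^2$.
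As $\eps\to0$ the equations converge to
\[
\delta(W_i^2-1)=0\quad(1\leq i\leq j),\qquad \Lambda_2V+Q_2(W,0)=0.
\]
This system has $2^j$ simple real solutions, and they persist for small $\eps>0$.
\end{proof}

\begin{prop}\label{prop:jets}
Let $k\geq0$, $D\geq1$ and $e=a+k$, and suppose that $e\binom{D+a}a\leq n+e$.
For every $F$ in a nonempty Zariski open set of bilinear maps $\R^m\times\R^n\to\R^{n+e}$, there is a subspace $H$ of dimension $k+1$ such that $F/H$ has at least $\binom eaD^a$ simple zeros.
\end{prop}

\begin{proof}
For $x=(1,\xi)$ with $\xi\in\R^a$, write $F(x,y)=(F_1(\xi)y,F_2(\xi)y)\in\R^n\times\R^e$, and assume that $F_1(0)$ is invertible.
For $h=(h_1,h_2)$ and $\xi$ near $0$ put
\[
s_h(\xi)=h_2-F_2(\xi)F_1(\xi)^{-1}h_1.
\]
Then $h\mapsto s_h(\xi)$ is the unique linear map which vanishes on $F(x,\R^n)$ and is the identity on $\R^e$.
Let $\cP$ be the space of polynomial maps $\R^a\to\R^e$ of degree at most $D$, and let $T(h)\in\cP$ be the Taylor polynomial of $s_h$ at $0$.

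Surjectivity of $T$ is a Zariski open condition on $F$.
To see that it can hold, let $\cP_+=\{f\in\cP\mid f(0)=0\}$, and choose linear maps $\delta_i\colon\cP_+\to\cP$ with $f=\sum\xi_i\delta_if$.
By hypothesis we may identify $\R^n=\cP_+\oplus W$ and $\R^{n+e}=\cP\oplus W$ for some space $W$, with $\R^e$ as the constants.
Put
\[
F(x,(f,w))=\Bigl(x_0f-\sum_{i=1}^ax_i\delta_if,\ x_0w\Bigr).
\]
Then $F_1(0)$ is the identity, and the map $(g,w)\mapsto g(\xi)$ vanishes on $F((1,\xi),\R^n)$.
Hence $s_{(g,w)}=g$ and $T$ is surjective.

Now let $T$ be surjective, with a linear right inverse $\iota$.
Take general affine functions $l_{i\nu}(\xi)$ and general linear forms $\mu_i$ on $\R^{k+1}$, and put
\[
\varphi_z(\xi)=\Bigl(\mu_i(z)\prod_{\nu=1}^Dl_{i\nu}(\xi)\Bigr)_{1\leq i\leq e}\in\cP\qquad(z\in\R^{k+1}).
\]
The system $\varphi_z(\xi)=0$ has $\binom eaD^a$ simple solutions in $\R^a\times\RP^k$: choose $a$ equations and one factor $l_{i\nu}$ in each, and let $\mu_i$ vanish in the other $k$.
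The linear map $h_\eps(z)=\iota\bigl(\eps^D\varphi_z(\xi/\eps)\bigr)$ is injective for $\eps>0$, and it stays bounded as $\eps\to0$.
Therefore $\eps^{-D}s_{h_\eps(z)}(\eps\xi)$ converges to $\varphi_z(\xi)$, with its derivatives, on compact sets.
So for small $\eps$ the system $s_{h_\eps(z)}(\xi)=0$ has at least $\binom eaD^a$ simple solutions.
Let $H$ be the image of $h_\eps$.
This system arises from $F(x,y)=h_\eps(z)$ by eliminating $y$ with the invertible matrix $F_1(\xi)$.
Hence these solutions give distinct simple zeros of $F/H$.
\end{proof}

\section{Tensors with three slices}\label{sec:three}

Let $m=3$.
For a bilinear map $F\colon\R^3\times\R^n\to\R^{n+2}$ and $0\neq h\in\R^{n+2}$, let $Z(F,h)\subset\PP^2_\C$ be the scheme defined by the maximal minors of the $(n+2)\times(n+1)$ matrix $(F(x,\cdot),h)$.
Let $\nu(F,h)$ be the sum of its lengths at real points, a non-isolated point counting as $\infty$.
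If $F$ is nonsingular over $\C$, as a general $F$ is, then the $Z(F,h)$ are fibres of a finite morphism $\PP^2\times\PP^{n-1}\to\PP^{n+1}$ and have length $\binom{n+1}2$.

We use two standard facts about holomorphic equations depending on parameters.
If the zero scheme has finite length $\mu$ at a point, then after a small change of parameters its total length near that point is at most $\mu$.
An isolated zero of $d$ equations in $d$ variables does not disappear under a small change.

\begin{lemma}\label{lem:few}
If there is a nonsingular $F$ with $\nu(F,h)\leq2n-2$ for all $h$, then $2n\in\trank(3,n,2n-2)$.
For $n=4$ it is enough that $\nu(F,h)\leq7$ for all $h$.
\end{lemma}

\begin{proof}
By compactness, the hypothesis holds on a neighbourhood of $F$.
For $n=4$, move $F$ so that it is nonsingular over $\C$.
Then $\nu(F,h)\equiv10\pmod2$, so $\nu(F,h)\leq6$.

Let $F'$ be a surjective map in the neighbourhood.
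Its kernel has dimension $2n-2$ and contains no matrix of rank one.
If $\rank\ker F'\leq2n-1$, then $F'^{-1}(\R h)$ is spanned by $2n-1$ independent matrices $x_i\otimes y_i$ for some $h\neq0$.
The $[x_i]$ are real points of $Z(F',h)$, and they are distinct because $F'$ is nonsingular.
This is impossible.
So some typical rank is at least $2n$, and we conclude by Lemma~\ref{lem:strip}.
\end{proof}

\begin{example}\label{ex:334}
Let $n=3$ and $F(x,y)=xy^\top+yx^\top-\frac23(x^\top y)I$, with values in the traceless symmetric matrices.
For nonzero complex $x$ and $y$, the matrix $xy^\top+yx^\top$ has rank $1$ or $2$.
So $F$ is nonsingular over $\C$, and $Z(F,h)$ has length $6$.
Replacing $h$ by $-h$ if necessary, we may assume that the least eigenvalue $\theta$ of $h$ is simple.
Then $h-\theta I=vv^\top+ww^\top$ with independent real vectors $v$ and $w$, and $F(v+iw,v-iw)=2h$.
Thus $Z(F,h)$ contains two non-real points, and $\nu(F,h)\leq4$.
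Hence $6\in\trank(3,3,4)$.
\end{example}

For $n\geq4$ we shrink the real sphere to the vertex of the cone $x^\top x=0$ and bound a multiplicity there.
Put $S=\C[[s,t]]$, and let $S_d$ consist of the series all of whose terms have degree congruent to $d$ modulo $4$.
In the next two lemmas
\[
(d_1,d_2)\in\{(0,0),\,(-2,0),\,(-2,-2),\,(1,1)\}.
\]
For $\phi=(\phi_1,\phi_2)\in S_{d_1}\times S_{d_2}$ we put $\ell(\phi)=\frac14\dim_\C S/(\phi_1,\phi_2)$.
For $0<\ell<\infty$, the set $\Sigma_\ell=\{\phi\mid\ell(\phi)=\ell\}$ is determined by jets of finite order, and its codimension is taken in a jet space of sufficiently high order.

\begin{lemma}\label{lem:codim}
The codimension of $\Sigma_\ell$ in $S_{d_1}\times S_{d_2}$ is at least $\ell-\sqrt\ell$.
\end{lemma}

\begin{proof}
Fix the orders $\kappa_1,\kappa_2\geq1$ of $\phi_1,\phi_2$.
Counting monomials, the series of order at least $\kappa_i$ have codimension $\kappa_i(\kappa_i-2)/8$ in $S_{d_i}$ if $d_i$ is even, and $(\kappa_i-1)^2/8$ if $d_i=1$.

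Let $Y$ be the minimal resolution of the rational singularity $\operatorname{Spec}S_0$.
It has local coordinates $(s^4,t/s)$ and one exceptional curve $E_0\cong\PP^1$.
The series in $S_{d_i}$ of order at least $\kappa_i$ are the sections of the pullback $\cL_i$ of $\cO_{\PP^1}(\kappa_i)$ to $Y$, the local expression being $\phi_i/s^{\kappa_i}$.
The two sections $\phi_i$ define an ideal $\cI\subset\cO_Y$ of finite colength $\ell'$.
The blow-up of the plane is a flat cover of $Y$ of degree $4$, so Noether's formula gives $4\ell=\kappa_1\kappa_2+4\ell'$.

Blow up the base points of $\cI$, including the infinitely near ones, and let $m_1,\ldots,m_g\geq1$ be their multiplicities.
On the resulting surface $Y'$ we have $\cI\cO_{Y'}=\cO(-\sum m_jE_j)$, where the $E_j$ are the total exceptional divisors.
Then $\ell'=\sum m_j^2$, and by the Hoskin--Deligne formula the integral closure $\bar\cI$ has colength $\sum m_j(m_j+1)/2$ \cite[Chapter 14]{HS}.
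The bundle $\cL_i(-\sum m_jE_j)$ has nonnegative degree on the curves contracted to points of $Y$.
The same holds on the strict transform of $E_0$, since the section $\phi_i$ does not vanish identically there.
On a resolution of a rational surface singularity, a line bundle with nonnegative degree on all exceptional curves has $H^1=0$ \cite[Theorem 12.1]{Li}.
By the Leray sequence $H^1(Y,\bar\cI\cL_i)=0$.
So lying in $\bar\cI$ imposes $\sum m_j(m_j+1)/2$ independent linear conditions on the sections of each $\cL_i$.

Each base point lies on an exceptional curve, so the base points depend on at most $g$ parameters.
Among the pairs of orders $\kappa_1,\kappa_2$, those in $\Sigma_\ell$ therefore have codimension at least $\sum m_j(m_j+1)-g\geq\ell'$.
Put $\kappa=\min\{\kappa_1,\kappa_2\}$ and $\delta=|\kappa_1-\kappa_2|$.
The total codimension is at least
\[
\frac{\kappa_1(\kappa_1-2)+\kappa_2(\kappa_2-2)}8+\ell-\frac{\kappa_1\kappa_2}4=\ell+\frac{\delta(\delta-2)}8-\frac\kappa2 .
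\]
Since $\delta$ is even and $\kappa^2\leq4\ell$, this is at least $\ell-\sqrt\ell$.
\end{proof}

The cohomological step in the next proof follows the deformation theory of Hilbert--Burch matrices \cite{El}.

\begin{lemma}\label{lem:generic}
Let $r\geq2$ and $\gamma=\sum_i\max\{d_i+1,0\}$.
Let $M$ be a general $r\times r$ matrix of quartic forms in $s,t$, and $c$ a general $2\times r$ matrix whose $i$-th row consists of forms of degree $d_i+3$.
Then for every column $\lambda$ of $r$ linear forms whose entries span $\C s+\C t$, the number $\ell=\ell\bigl(c(I-M)^{-1}\lambda\bigr)$ is finite and satisfies
\[
\ell-\sqrt\ell\leq2r-1+\gamma .
\]
\end{lemma}

\begin{proof}
On $\PP^2$ with coordinates $(s:t:z)$, let the group $\mu_4$ of fourth roots of unity act on $z$, and put $o=(0:0:1)$.
Put $\cF_1=\cO(-3)^r\oplus\cO$ and $\cF_0=\cO(1)^r\oplus\cO(d_1)\oplus\cO(d_2)$, and consider the invariant homomorphisms
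\begin{equation}\label{eq:psi}
\psi=\begin{pmatrix}z^4I-M&\lambda\\-c&g\end{pmatrix}\colon\cF_1\to\cF_0 .
\end{equation}
Here $g_i$ is a form of degree $d_i$ in $s,t$, so $g$ ranges over a space of dimension $\gamma$.
At $z=1$, the Schur complement of the upper left block is $\Theta(\psi)=g+c(I-M)^{-1}\lambda\in S_{d_1}\times S_{d_2}$.

The first $r$ columns are independent at $o$, and at any other point their dependence is a condition of codimension $3$ on $(M,c)$.
So for $(M,c)$ in a dense Zariski open set $\Omega$ they define a vector bundle $E$ of rank $2$,
\begin{equation}\label{eq:E}
0\to\cO(-3)^r\to\cF_0\to E\to0.
\end{equation}
The last column gives a section $\sigma$ of $E$, whose local expression at $o$ is $\Theta(\psi)$.

Let $(M,c)\in\Omega$, let $\lambda$ be as in the statement, and let $g=0$.
By \eqref{eq:E}, $H^0(E(-j))=H^0(\cF_0(-j))$ for $j\geq0$, and this is zero for $j\geq2$.
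If $\sigma$ vanished on a curve, then $\lambda$ would thus be a linear form times a constant vector, which it is not.
So the zero scheme $Z$ of $\sigma$ is finite, of length $c_2(E)$.
In particular $\phi=\Theta(\psi)$ has finite $\ell(\phi)$, and only finitely many values occur.

We claim that the derivative of $\Theta$ at $\psi$ maps onto $\prod_iS_{d_i}/(S_{d_i}\cap(\phi_1,\phi_2))$.
The dual map $\psi^*$ has the same kernel and cokernel as $\sigma^*\colon E^*\to\cO$, namely $\det E^*$ and $\cO_Z$.
Tensoring with $E$ gives an exact sequence
\[
0\to E^*\to\cF_0^*\otimes E\to\cF_1^*\otimes E\to E|_Z\to0 .
\]
By duality $H^2(E^*)=H^0(E(-3))^*=0$.
The invariant part of $H^2(\cO(d))$ is spanned by monomials with negative exponents in $s$, $t$ and $z^4$, so it vanishes for $d>-6$.
Since $H^1(E(j))\subset H^2(\cO(j-3))^r$, the invariant part of $H^1(\cF_0^*\otimes E)$ vanishes.
Also $\Hom(\cF_1,\cF_0)\to H^0(\cF_1^*\otimes E)$ is surjective by \eqref{eq:E}.
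Hence $\Hom(\cF_1,\cF_0)\to H^0(E|_Z)$ is surjective on invariants.
At $o$ this map is
\[
\dot\psi\mapsto\bigl(c(I-M)^{-1},\ I_2\bigr)\,\dot\psi\begin{pmatrix}-(I-M)^{-1}\lambda\\1\end{pmatrix}\bmod(\phi_1,\phi_2),
\]
which is the derivative of the Schur complement.
Every invariant homomorphism near $\psi$ is brought to the form \eqref{eq:psi}, holomorphically, by constant row operations that do not change the Schur complement.
The claim follows.

The group of invertible $2\times2$ matrices with $(i,j)$ entry in $S_{d_i-d_j}$ preserves each $\Sigma_\ell$.
The claim says that $\Theta$ is transversal at $\psi$ to the orbit of $\phi$.
So near $\psi$ the codimension of $\Theta^{-1}(\Sigma_\ell)$ is at least that of $\Sigma_\ell$.
By Lemma~\ref{lem:codim}, the triples $(M,c,\lambda)$ under consideration with a given value $\ell$ have codimension at least $\ell-\sqrt\ell-\gamma$ in the subspace $g=0$.
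They are stable under scaling of $\lambda$, which has $2r$ coefficients.
If $\ell-\sqrt\ell-\gamma>2r-1$, their projection to the space of pairs $(M,c)$ is therefore not dense.
\end{proof}

\begin{prop}\label{prop:three}
For every $n\geq4$ there is a map $F$ satisfying the hypothesis of Lemma~\ref{lem:few}.
\end{prop}

\begin{proof}
Let $N=2r$ be the multiple of $4$ with $N-2\leq n\leq N+1$.
For $x\in\R^3$, let $\Gamma(x)$ be left multiplication by the imaginary quaternion $x$ on $\mathbb H^{N/4}=\R^N$.
Then $\Gamma(x)^2=-|x|^2I$, where $|x|^2$ is extended to $\C^3$ as a quadratic form.
Let $P(x)$ be a general real $N\times N$ matrix of linear forms.
We distinguish two cases.

(I) $n=N-i$ with $0\leq i\leq2$.
Let $C(x)$ be a general real $2\times N$ matrix whose first $i$ rows are constant and whose other rows $C'(x)$ are linear.
On the kernel of the constant rows, which has dimension $n$, put
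\[
F_\eps(x,y)=\bigl((\Gamma(x)+\eps P(x))y,\ C'(x)y\bigr).
\]

(II) $n=N+1$.
Let $C(x)$ be a general real $3\times N$ matrix of linear forms, and for $(y,\tau)\in\R^N\times\R$ put
\[
F_\eps(x,(y,\tau))=\bigl((\Gamma(x)+\eps P(x))y,\ C(x)y+\tau x\bigr).
\]
In both cases $F_\eps$ takes values in $\R^{n+2}$ and is nonsingular for small $\eps>0$.

\emph{Reduction to the vertex.}
Write $h=(h',h'')$ with $h'\in\R^N$.
In case (I), prefix $i$ zeros to $h''$.
The quadric $|x|^2=\eps$ is an unramified double cover of the complement of the conic $|x|^2=0$ in $\PP^2$.
On the quadric, $\Gamma+\eps P=(I-P\Gamma)\Gamma$.
Eliminating $y$, we see that in a fixed neighbourhood of $0\in\C^3$ the preimage of $Z(F_\eps,h)$ is defined by $|x|^2=\eps$ together with
\begin{equation}\label{eq:local}
\Phi+g=0\ \text{ in case (I)},\qquad x\wedge(\Phi+g)=0\ \text{ in case (II)},
\end{equation}
where $\Phi=C\Gamma(I-P\Gamma)^{-1}h'$ and $g=\eps h''$.
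Let $\mu(h',g)$ be the length at $0$ of the scheme defined by $|x|^2=0$ and \eqref{eq:local}.
Let $\mu$ be its supremum over real $(h',g)\neq0$.
The real points of the quadric tend to $0$ with $\eps$, and we may scale $(h',g)$ to be a unit vector.
By compactness and semicontinuity,
\begin{equation}\label{eq:numu}
2\nu(F_\eps,h)\leq\mu\quad\text{for all $h$ and all small $\eps>0$.}
\end{equation}

\emph{The length at the vertex.}
If $g\neq0$ then $\mu(h',g)\leq2$, because $|g|^2\neq0$.
Let $g=0$ and $h'\neq0$.
In suitable complex coordinates $|x|^2=x_2^2-x_1x_3$, and the cone is parametrized by $x=(s^2,st,t^2)$.
Its complete local ring is the even part $S^+$ of $S$.
Since $\mathbb H\otimes\C$ is the algebra of $2\times2$ matrices, in a suitable basis of $\C^N=\C^2\otimes\C^r$ we have $\Gamma=UV$ on the cone, where $U$ and $V$ are nonzero multiples of $(t,s)^\top\otimes I_r$ and $(s,-t)\otimes I_r$.
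Hence
\[
\Phi=CU(I-M)^{-1}\lambda,\qquad M=VPU,\quad\lambda=Vh'.
\]
The entries of $\lambda$ span $\C s+\C t$.
Otherwise $\Gamma(x)h'=0$ for a nonzero complex $x$, and then, taking real or imaginary parts, for a nonzero real $x$.

In case (I) put $\phi=\Phi$ and $c=CU$.
In case (II) put $\phi=K\Phi$ and $c=KCU$, where $K=\left(\begin{smallmatrix}t&-s&0\\0&t&-s\end{smallmatrix}\right)$.
Over $\C$ the linear map $(P,C)\mapsto(M,c)$ is surjective.
So Lemma~\ref{lem:generic} applies to general real $P$ and $C$, with $\gamma=2-i$ in case (I) and $\gamma=4$ in case (II).
For $\ell=\ell(\phi)$ it gives
\begin{equation}\label{eq:ell}
\ell-\sqrt\ell\leq n+1\ \text{ in case (I)},\qquad\ell-\sqrt\ell\leq n+2\ \text{ in case (II)}.
\end{equation}

In case (I), $\mu(h',0)=2\ell$, since $S$ has rank $2$ over the Cohen--Macaulay ring $S^+$.
For $n\geq6$, \eqref{eq:ell} gives $\ell<2n-1$, and for $n=4$ it gives $\ell<8$.
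With \eqref{eq:numu} this completes case (I).

In case (II), the components of $x\wedge\Phi$ are $s\phi_1$, $t\phi_2$ and $t\phi_1+s\phi_2$ up to sign.
Modulo these, the ideal $S^+\cap(\phi_1,\phi_2)$ is generated by $t\phi_1$, which is annihilated by $s^2$, $st$ and $t^2$.
The $\phi_i$ are odd.
Comparing the equivariant Koszul resolutions of $S/(\phi_1,\phi_2)$ and $S/(s,t)$ shows that $(s,t)\mapsto(-s,-t)$ has trace $1$ on $S/(\phi_1,\phi_2)$.
So the even part of this ring has dimension $(4\ell+1)/2$, and $\mu(h',0)\leq2\ell+\frac32$.
For $n\geq9$, \eqref{eq:ell} gives $\ell<2n-\frac74$, hence $\nu(F_\eps,h)\leq2n-2$.

\emph{The case $n=5$.}
Here \eqref{eq:ell} gives $\ell<\frac{41}4$, so $\mu\leq21$, and we need one more step.
Away from the conic, the equations of $Z(F_\eps,h)$ converge as $\eps\to0$ to
\[
\sigma_h:=x\wedge\bigl(C(x)\Gamma(x)h'+|x|^2h''\bigr)=0 .
\]
This is a section of the bundle $T_{\PP^2}(1)$, which has rank $2$ and $c_2=7$.
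Consider the following open condition on $C$:
\begin{itemize}
\item[$(\ast)$] for every real $h\neq0$, the zero scheme of $\sigma_h$ has total length at most $7$ at real points, or has an isolated non-real point off the conic.
\end{itemize}
Suppose that we take our general $C$ to satisfy $(\ast)$.
Let $\eps\to0$ and let unit vectors $h_\eps$ converge to $h$.
In the first alternative, $\nu(F_\eps,h_\eps)\leq7$ eventually.
In the second, $Z(F_\eps,h_\eps)$ has two non-real points that stay away from the conic.
They give four further points of the quadric tending to $0$, so $2\nu(F_\eps,h_\eps)+4\leq21$ eventually.
Thus $\nu(F_\eps,h)\leq8$ for all $h$ and small $\eps$, as required.

It remains to find one $C$ with $(\ast)$.
Identify $\R^3=\C\times\R$ and $\R^4=\C^2$ so that, for $x=(\zeta,w)$,
$\Gamma(x)y=i(wy_1+\bar\zeta y_2,\ \zeta y_1-wy_2)$.
Put $C(x)y=(-w\bar y_2,\ 2\operatorname{Re}\zeta y_2)$.
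In the coordinates $(x_1,x_2,x_3)=(\zeta,w,-\bar\zeta)$, with $(\alpha,\beta)=(ih_1',-ih_2')$,
\[
C\Gamma h'=(-x_2\eta',\ x_1\eta-x_3\eta',\ x_2\eta),\qquad\eta=\alpha x_1+\beta x_2,\quad\eta'=\bar\beta x_2-\bar\alpha x_3 .
\]
If $h'=0$, then $\sigma_h$ has one simple real zero.
If $\sigma_h$ has finitely many zeros, their total length is $7$.
So suppose that $h'\neq0$ and that $\sigma_h$ vanishes on a curve.
Applying $K$, the restriction of $\sigma_h$ to the conic vanishes on the greatest common divisor of
\[
s^4(\alpha s+\beta t)\quad\text{and}\quad t^4(\bar\beta s-\bar\alpha t).
\]
This divisor is $1$ if $\alpha\neq0$ and is $st$ if $\alpha=0$.
Hence $\alpha=0$ and the curve is the line $x_2=0$, which forces $h''=0$.
Then $\sigma_h=x_2\,(x\wedge Ax)$, where $Ax=(-\bar\beta x_2,\ \beta x_1-\bar\beta x_3,\ \beta x_2)$.
The real operator $A$ has the simple eigenvalues $\pm i\sqrt2|\beta|$, with eigenvectors $(-\bar\beta,\pm i\sqrt2|\beta|,\beta)$.
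These are non-real points lying on neither the line nor the conic, so $(\ast)$ holds.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $G$ be the map of Theorem~\ref{thm:one}.
Every $G'$ near $G$ has at most one zero.
If $G'$ is surjective, then $\ker G'$ has dimension $p_0\geq2$ and is not spanned by matrices of rank one, so $\rank\ker G'>p_0$.
The assertion follows from Theorem~\ref{thm:known}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
It suffices to find $\sum a_i$ real forms of multidegree $(d_1,\ldots,d_s)$ with at most one common zero in $\prod\RP^{a_i}$, that zero being simple.
Indeed, a general nearby system is transversal over $\C$ and has the same number of real zeros, and this number is congruent to $\deg X$ modulo $2$.

First let all $d_i=1$ and use induction on $s$, the case $s=1$ being clear.
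Take a system for the first $s-1$ factors, with $a=a_1+\cdots+a_{s-1}$ forms.
Append a multilinear form which does not vanish at its zero, if there is one.
We get a multilinear map $H$ to $\R^{a+1}$ which does not vanish on nonzero arguments.
Under the induced map to $\RP^a$, the point $[0:\cdots:0:1]$ has at most one preimage, and the differential is invertible there.
Let $B\colon\R^{a+1}\times\R^{a_s+1}\to\R^{a+a_s}$ be as in Theorem~\ref{thm:one}, with coordinates chosen so that its zero, if any, lies over $[0:\cdots:0:1]$.
Then $B(H(x_1,\ldots,x_{s-1}),x_s)$ is as required.

If all $d_i$ are odd, multiply this system by $\prod|x_i|^{d_i-1}$.
If some $d_i$ is even, take a nonvanishing multilinear map $H$ as above in the variables with $d_i$ odd, or $H=1$ if there are none.
It has at most $\sum a_i$ components.
Multiply it by suitable even powers of the $|x_i|$ and append zero forms.
\end{proof}

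\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Lemma~\ref{lem:strip}, $2n-1\in\trank(3,n,2n-2)\subset\{2n-1,2n\}$.
Lemma~\ref{lem:few}, Example~\ref{ex:334} and Proposition~\ref{prop:three} show that $2n$ occurs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
By Lemma~\ref{lem:strip}, it suffices to verify the hypothesis of Lemma~\ref{lem:criterion} for $a\geq4$ and $k=0$, and for $(a,k)=(3,1)$ and $(2,2)$.
Put $\theta=\log_2b>33$, $j=\lfloor2\theta\rfloor+1$ and $J=j(j+3)/2$.
Then $2^j>b^2\geq ab$ and $4(\theta+1)\leq J\leq(2\theta+1)(\theta+2)$.
The function $((2\theta+1)(\theta+2))^3/2^{\theta+1}$ decreases for $\theta\geq33$, and $2345^3<2^{34}$.
Hence $J^3\leq2b$.

Let $k=0$ and $a\geq J$.
Then $2J^2\log_2(2a)\leq J^3/2\leq b$.
Nonsingular maps to $\R^{a+b+1}$ are dense, so Proposition~\ref{prop:square} applies.

In the other cases put $e=a+k$, and let $D$ be maximal with $e\binom{D+a}a\leq b$.
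Then $ab<ae\binom{D+a+1}a$.
By Proposition~\ref{prop:jets} it is enough to show that
\[
f(a,D):=ae\binom{D+a+1}a\Big/\left(\binom eaD^a\right)\leq1 .
\]
This quantity decreases with $D$.
For $(a,k)=(3,1)$ and $(2,2)$ we have $D\geq12$, and the values at $D=12$ are $6720/6912$ and $840/864$.

For $k=0$ we have $f(a+1,D)/f(a,D)=(a+1)(a+D+2)/(a^2D)$, and
\[
f(4,33)=\frac{1181040}{1185921},\qquad f(5,12)=\frac{214200}{248832},\qquad f(20,2)=\frac{708400}{1048576}.
\]
So $f(a,D)\leq1$ if $a=4$ and $D\geq33$, if $a\geq5$ and $D\geq12$, and if $a\geq20$ and $D\geq2$.
One of these always holds.
For $a=4$ we have $4\binom{37}4<2^{33}$.
For $5\leq a\leq19$ we have $a\binom{12+a}a\leq19\binom{31}{12}<2^{33}$.
For $20\leq a<J$ we have $a\binom{a+2}2\leq J^3/2\leq b$.
\end{proof}

Proposition~\ref{prop:jets} also applies to much smaller formats.
For instance, $(m,n,k,D)=(7,66,5,1)$ gives $\binom{11}6=462\geq391$ simple zeros, and hence $\trank(7,66,385)=\{391\}$.

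Theorem~\ref{thm:B} extends Theorem~\ref{thm:A} to tensors of any order.

\begin{cor}
Let $s\geq2$, $n_1,\ldots,n_s\geq2$ and $p=\prod n_i-\sum(n_i-1)$.
The typical ranks of $\R^{n_1\times\cdots\times n_s\times p}$ are $p$ and $p+1$.
\end{cor}

\begin{proof}
Let $X$ be the Segre variety of the first $s$ factors, of codimension $p-1\geq1$.
As in Section~\ref{sec:zeros}, we consider the $p$-dimensional span $L$ of the slices, whose rank is at least $p$.
By Theorem~\ref{thm:B}, $\rank L>p$ on a nonempty open set.
A system of products of general real linear forms has $\deg X\geq p$ simple real zeros.
So Theorem~\ref{thm:known}(2) shows that $p$ is typical.

Finally, fix a real decomposable tensor $x$.
For general $L$, the space $L+\R x$ meets $X$ transversally at $x$.
By Bertini's theorem, a small general perturbation $L'\subset L''$ of the pair $L\subset L+\R x$ has the property that $L''$ cuts out on $X$ an irreducible curve spanning $L''$.
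This curve has a smooth real point, so its real points are Zariski dense and span $L''$.
Thus $\rank L'\leq p+1$ for a dense set of $L'$.
\end{proof}

\end{document}
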